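\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sp}{\mathfrak S}
\newcommand{\V}{\mathcal V}
\newcommand{\Nn}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\PW}{\mathscr P}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\title{Sharp estimates and Weyl asymptotics for elliptic operators\\ with boundary conditions on Lipschitz screens}
\author{Claude}
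\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the resolvent powers of a second-order elliptic operator on $\R^n$ with those of its realizations with boundary conditions on a part $\Sigma$ of a compact hypersurface $\Gamma$. The weak Schatten-von Neumann estimates known for smooth $\Gamma$ and smooth coefficients are proved, with the same exponents, for Lipschitz $\Gamma$ and bounded measurable coefficients. A version for compact sets of fractional dimension is also given. If the coefficients have traces on $\Gamma$ and the edge of $\Sigma$ has surface measure zero, the estimates are replaced by Weyl asymptotics with explicit constants, for every power of the resolvent and for Dirichlet, Neumann, Robin, $\delta$ and $\delta'$ conditions. Neither hypothesis can be dropped. In particular, the asymptotic formula of Grubb and Birman--Solomyak for the difference of the Neumann and Dirichlet resolvents holds in every bounded Lipschitz domain.
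\end{abstract}

\section{Introduction.}

The subject of this paper is the divergence-form operator
\[
Au=\sum_{1\le i,j\le n}\partial_{x_i}(a_{ij}\partial_{x_j}u)-Vu\qquad\text{in }L^2(\R^n),\quad n\ge2,
\]
and the change in its resolvent caused by a boundary condition on a part $\Sigma$ of the boundary $\Gamma$ of a bounded Lipschitz open set $\Omega$. Our standing assumptions are that $V\in L^\infty(\R^n)$ is real and that $a=[a_{ij}]$ is real, symmetric and measurable, with
\begin{equation}\label{ell}
c_\circ|\xi|^2\le a(x)\xi\cdot\xi\le c_*^2|\xi|^2,\qquad c_\circ,c_*>0 .
\end{equation}
If $\tilde A$ is the perturbed operator, we study the singular values $s_j(D_k)$ of
\[
D_k=(-\tilde A+z)^{-k}-(-A+z)^{-k}.
\]

For smooth coefficients, Mantile, Posilicano and Sini \cite{MPS} described all self-adjoint boundary conditions on $\Gamma$ by a Kre\u\i n formula. Assuming also that $\Gamma$ is smooth, they deduced weak Schatten-von Neumann estimates for $D_k$, and from these the completeness of the wave operators \cite[Theorems 4.11 and 4.12, Corollary 4.13]{MPS}. For Dirichlet, Neumann, Robin and $\delta'$ conditions on $\Sigma$ their estimate is $s_j(D_k)=O(j^{-2k/(n-1)})$. We prove this bound under the standing assumptions alone. If in addition $a$ has a trace on $\Gamma$ and the edge of $\Sigma$ is a null set for the surface measure $\sigma$, we obtain
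\begin{equation}\label{intro}
\lim_{j\to\infty}j^{\frac{2k}{n-1}}s_j(D_k)=\Big(c_{n,k}\int_\Sigma\Big(\frac{a\nu\cdot\nu}{\det a}\Big)^{1/2}d\sigma\Big)^{\frac{2k}{n-1}},
\end{equation}
where $\nu$ is the unit normal and $c_{n,k}>0$ is computed from an explicit operator of rank $k$. This is a case of our main result, Theorem \ref{main}, which compares two local boundary conditions, allows every real $k>0$, and counts positive and negative eigenvalues separately.

The question goes back to Birman \cite{B}, whose upper bound for $k=1$ is known to extend to Lipschitz domains (see \cite[Remark 3.3]{G11}). In the smooth case, asymptotic formulae are due to Grubb \cite{G74,G84} and Birman and Solomyak \cite{BS}. Also in the smooth case, powers of resolvents are estimated in \cite{M,BLL}, mixed problems are treated in \cite{G11,G15}, and $\delta$ and $\delta'$ interactions on closed surfaces in \cite{BGLL}. Two works are closest to ours. Grubb \cite{G14} proved the asymptotics for the Neumann--Dirichlet difference with $k=1$, for coefficients in $W^1_q$, $q>n$, and boundaries of class $B^{3/2}_{p,2}$, for instance $C^{3/2+\epsilon}$. Rozenblum \cite{R24} treated $\delta$-type perturbations and differences of two Robin problems for smooth coefficients. He obtained estimates, also for powers, and asymptotics on Lipschitz surfaces. He allows unbounded weights, which we do not, but his perturbations leave the form domain unchanged. When the form domain changes, as in \eqref{intro}, we know of no earlier asymptotic formula for general Lipschitz boundaries, even for $A=\Delta$, $k=1$ and $\Sigma=\Gamma$. Related results on Lipschitz boundaries are the Weyl law for the Steklov problem \cite{KLP,R23} and asymptotic completeness for perturbations of the Laplacian \cite{MP}. Unlike some of the smooth results, ours come with no remainder estimate.

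Elliptic regularity and pseudodifferential calculus are not available in our setting. We use instead the finite propagation speed of the wave equation, in the manner of Cheeger, Gromov and Taylor \cite{CGT}. The operator $D_k$ is split into pieces supported in the $h$-neighbourhoods of $\Gamma$, with $h$ dyadic, and each piece behaves like an operator of rank $h^{1-n}$. Up to a small error, only finitely many pieces contribute to the singular values of a given size, and these are computed by blowing up $\Gamma$ at almost every point. Comparison with tangent half-spaces was used on Lipschitz domains by Brown \cite{Br} for the heat trace and by Frank and Larson \cite{FL} for Riesz means.

Sections 2 and 3 contain the tools. In Section 4 we estimate $D_k$ for general, possibly nonlocal, perturbations supported on a compact set; Theorem \ref{powers} there removes the smoothness hypothesis from the two theorems of \cite{MPS}. The Weyl law is proved in Section 5. Its constants are evaluated in Section 6 for boundary value problems in $\Omega$, and in Section 7 for the five models of \cite{MPS}.

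\section{Preliminaries: operator ideals and functions of operators.}

For a compact operator $T$ we put $\|T\|_p^p=\sum_js_j(T)^p$ and $N(t,T)=\#\{j:s_j(T)>t\}$, so that $N(t,T)\le t^{-p}\|T\|_p^p$. If $T=T^*$, then $N_\pm(t,T)$ is the number of eigenvalues of $\pm T$ greater than $t$. The ideal $\Sp_{p,\infty}$ is defined by $s_j(T)=O(j^{-1/p})$. We use the following standard facts (see \cite{BSbook}):
\begin{gather*}
\|T_1+T_2\|_p^p\le\|T_1\|_p^p+\|T_2\|_p^p\qquad(0<p\le1),\\
\|T_1T_2\|_r\le\|T_1\|_p\|T_2\|_q,\qquad \Sp_{p,\infty}\Sp_{q,\infty}\subseteq\Sp_{r,\infty}\qquad(1/r=1/p+1/q),
\end{gather*}
and Ky Fan's inequality $N(t_1+t_2,T_1+T_2)\le N(t_1,T_1)+N(t_2,T_2)$, which holds for $N_\pm$ too.

\begin{lemma}\label{sum}
Let $d,s>0$. Suppose that $\|T_j\|\le C$ and $\|T_j\|_p^p\le C_p2^{jd}$ for all $j\ge0$ and $p\in(0,1]$. Then $T=\sum_{j\ge0}2^{-js}T_j\in\Sp_{d/s,\infty}$.
\end{lemma}
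\begin{proof}
Take $p<\min\{1,d/s\}$. The sum over $j>M$ has norm at most $C_12^{-Ms}$. The sum $T'$ over $j\le M$ satisfies $\|T'\|_p^p\le C2^{M(d-sp)}$. Hence $N(2C_12^{-Ms},T)\le C2^{Md}$ for all $M$.
\end{proof}

Let $F$ be an even Schwartz function on $\R$. Then $F(s)=g((1+s^2)^{-1})$ for some $g\in C^3(\R)$ supported in $[-1,2]$, with $\|g\|_{C^3}$ controlled by finitely many Schwartz seminorms of $F$. If $L_1,L_2\ge0$ are self-adjoint and $r_i=(1+L_i)^{-1}$, Fourier inversion and Duhamel's formula give
\begin{equation}\label{duh}
F(\sqrt{L_2})-F(\sqrt{L_1})=I_F(r_2,r_2-r_1,r_1),
\end{equation}
where
\[
I_F(r_2,Y,r_1):=\frac{i}{2\pi}\int_\R\tau\hat g(\tau)\int_0^1e^{i(1-\vartheta)\tau r_2}\,Y\,e^{i\vartheta\tau r_1}\,d\vartheta\,d\tau .
\]
Clearly $\|I_F(r_2,Y,r_1)\|\le C\|g\|_{C^3}\|Y\|$. By dominated convergence, $I_F$ is sequentially continuous in its three arguments, both for norm and for strong convergence.

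We denote by $\PW$ the space of real, even Schwartz functions with compactly supported Fourier transform. It is invariant under dilations and under multiplication by $1+s^2$.

\section{Preliminaries: local boundary conditions and the wave equation.}

We write $|X|$ for Lebesgue measure, $1_X$ for the indicator function, $\mathbb B(x,r)$ for an open ball, and $X^r:=\{x:\dist(x,X)\le r\}$.

\subsection{Local realizations.}
In this section $\Gamma$ is either the boundary of a bounded Lipschitz open set $\Omega=\Omega_-$, with $\Omega_+=\R^n\setminus\overline\Omega$, or the graph of a Lipschitz function on a hyperplane, with $\Omega_\pm$ its two sides. Let $\V=H^1(\Omega_+)\oplus H^1(\Omega_-)$, and let $\gamma u=(\gamma^+u,\gamma^-u)$ be the pair of one-sided traces. We recall that
\begin{equation}\label{trace}
\|\gamma u\|^2_{L^2(\Gamma)}\le C\|u\|\,\|u\|_\V ,
\end{equation}
and that there are extension operators $E_\pm:L^2(\Omega_\pm)\to L^2(\R^n)$ which are bounded for both the $L^2$ and the $H^1$ norms (see \cite[Theorem 1.5.1.10]{Gr} and \cite[Chapter VI]{St}).

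A \emph{local boundary condition} is a pair $(W,B)$, where $W(x)$, $x\in\Gamma$, is a measurable family of subspaces of $\CC^2$ and $B$ is a bounded measurable Hermitian $2\times2$ matrix function on $\Gamma$. We put $\V_W=\{u\in\V:\gamma u(x)\in W(x)\ \sigma\text{-a.e.}\}$ and
\[
\fq_B(u,v)=\int_{\R^n\setminus\Gamma}(a\nabla\bar u\cdot\nabla v+V\bar uv)\,dx+\int_\Gamma\langle\gamma u,B\gamma v\rangle_{\CC^2}\,d\sigma .
\]
By \eqref{trace} there is $\lambda_\circ$, depending only on $\Gamma$, $c_\circ$ and bounds for $V$ and $B$, such that
\begin{equation}\label{coer}
\fq_B(u,u)+\lambda\|u\|^2\ge\tfrac{c_\circ}2\|\nabla u\|^2+\|u\|^2,\qquad u\in\V,\quad\lambda\ge\lambda_\circ .
\end{equation}
For compact $\Gamma$ we fix finitely many Lipschitz graphs which describe it locally, and we choose $\lambda_\circ$ so that it serves for these graphs as well. Throughout, $\lambda\ge\lambda_\circ$.

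The form $\fq_B$ is closed on $\V_W$, and we call the associated self-adjoint operator $-A_{W,B}$. The free operator $A$, with form domain $H^1(\R^n)$, corresponds to $W=W_0:=\CC(1,1)$ and $B=0$. In the rest of the section $L=-A_{W,B}+\lambda\ge1$.

\subsection{Finite propagation speed.}
We use the following result (\cite[Theorem 2]{Si}, \cite[Theorem 3.4]{CS}). Let $L\ge0$ be self-adjoint in $L^2(\R^n)$. Suppose that
\begin{equation}\label{DG}
|\langle u_2,e^{-tL}u_1\rangle|\le e^{-r^2/(4c_*^2t)}\|u_1\|\|u_2\|,\qquad t>0,
\end{equation}
whenever $u_1,u_2$ are supported in open sets $X_1,X_2$ at distance $r$. Then $\langle u_2,\cos(t\sqrt L)u_1\rangle=0$ for such $u_1,u_2$ and $c_*|t|<r$.

\begin{lemma}\label{speed}
{\rm(i)} For every $v\in L^2(\R^n)$ one has $\supp\cos(t\sqrt L)v\subseteq(\supp v)^{c_*|t|}$.

{\rm(ii)} Let $L'$ be a second operator of the same kind, with the same $a,V,\lambda$, whose data $\Omega_\pm,W,B$ agree with those of $L$ in an open set $\mathcal U$. If $w\in\dom L$ and $\dist(\supp w,\R^n\setminus\mathcal U)>0$, then $w\in\dom L'$ and $L'w=Lw$. If $(\supp v)^{c_*|t|}$ is a compact subset of $\mathcal U$, then $\cos(t\sqrt{L'})v=\cos(t\sqrt L)v$.
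\end{lemma}
\begin{proof}
(i) We apply the usual argument of Davies and Gaffney. Let $\fq$ be the form of $L$ and $\psi$ a bounded real Lipschitz function. Multiplication by $e^\psi$ preserves $\V_W$, and
\[
\operatorname{Re}\fq(u,e^{2\psi}u)=\fq(e^\psi u,e^\psi u)-\int(a\nabla\psi\cdot\nabla\psi)|e^\psi u|^2dx\ge-c_*^2\|\nabla\psi\|_\infty^2\|e^\psi u\|^2 .
\]
Differentiating $\|e^\psi e^{-tL}u\|^2$ we get $\|e^\psi e^{-tL}e^{-\psi}\|\le\exp(c_*^2\|\nabla\psi\|^2_\infty t)$. The choice $\psi=\frac r{2c_*^2t}\min\{\dist(\cdot,X_1),r\}$ gives \eqref{DG}.

(ii) Let $\chi$ be a bounded Lipschitz function, equal to $1$ near $\supp w$ and supported at positive distance from $\R^n\setminus\mathcal U$. Then $w$ lies in the domain of the form $\fq'$ of $L'$, and $\fq'(w,u)=\fq(w,\chi u)=\langle\chi Lw,u\rangle$ for all $u$ in that domain. So $L'w=\chi Lw$. The case $L'=L$ shows that $\chi Lw=Lw$. Next consider
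\begin{equation}\label{w}
w(t):=L^{-1}(1-\cos(t\sqrt L))v=\int_0^t(t-s)\cos(s\sqrt L)v\,ds .
\end{equation}
It is supported in $(\supp v)^{c_*|t|}$ and solves $w''+Lw=v$, $w(0)=w'(0)=0$. As long as that set is compact in $\mathcal U$, it solves the same problem for $L'$. The solution is unique, as one sees by applying the spectral projections of $L'$ for bounded intervals. Hence $w''(t)=\cos(t\sqrt{L'})v$.
\end{proof}

For $F\in\PW$ we have $F(h\sqrt L)=\frac1{2\pi}\int\hat F(t)\cos(th\sqrt L)\,dt$. So this operator enlarges supports by at most $\varrho h$, where $\varrho:=c_*\max\{|t|:t\in\supp\hat F\}$.

\subsection{Local estimates in $\Sp_p$ for small $p$.}

\begin{lemma}\label{local}
Let $0<p\le1$ and let $m>n/(2p)$ be an integer. There is $C$ such that, for all compact $X\subset\R^n$ and all $h>0$,
\[
\|(1+h^2L)^{-m}1_X\|_p^p\le Ch^{-n}|X^{Ch}| .
\]
\end{lemma}
\begin{proof}
Let $q=n+1$. The Kato--Seiler--Simon inequality $\|f(x)g(-i\nabla)\|_q\le C\|f\|_{L^q}\|g\|_{L^q}$, valid for $q\ge2$ \cite[Theorem 4.1]{Sim}, gives $\|1_X(1-h^2\Delta)^{-1/2}\|_q^q\le Ch^{-n}|X|$. By \eqref{coer}, the maps $u\mapsto(1-h^2\Delta)^{1/2}E_\pm\big(((1+h^2L)^{-1/2}u)|\Omega_\pm\big)$ are bounded in $L^2$, uniformly in $h$. Since $1_Xu=\sum_\pm1_{X\cap\Omega_\pm}E_\pm(u|\Omega_\pm)$, it follows that
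\begin{equation}\label{KSS}
\|(1+h^2L)^{-1/2}1_X\|_q^q\le Ch^{-n}|X| .
\end{equation}
Let $\Phi(s)=s^{-1}\sin s=\int_0^1\cos(ts)\,dt$, and fix an integer $l\ge q/p$. By Lemma \ref{speed},
\[
\Phi(h\sqrt L)^l1_X=\big(\Phi(h\sqrt L)1_{X'}\big)^l1_X,\qquad X':=X^{lc_*h}.
\]
As $|\Phi(s)|\le C(1+s^2)^{-1/2}$, \eqref{KSS} and H\"older's inequality give $\|\Phi(h\sqrt L)^l1_X\|_{q/l}^{q/l}\le Ch^{-n}|X'|$. This operator is a contraction, so $q/l$ may be replaced by $p$. Since $\Phi\ge\sin1$ on $[0,1]$,
\[
\|1_{[0,1]}(h\sqrt L)1_X\|_p^p\le Ch^{-n}|X^{lc_*h}| .
\]
Finally, $(1+h^2L)^{-m}=\sum_{j\ge0}Y_j1_{[0,1]}(2^{-j}h\sqrt L)$ with $\|Y_j\|\le C2^{-2mj}$, and $\sum_j2^{j(n-2mp)}<\infty$.
\end{proof}

\section{Schatten-von Neumann estimates for perturbations supported on compact sets.}

Let $K\subset\R^n$ be compact and suppose that, for some $0<d<n$,
\begin{equation}\label{mink}
|K^r|\le Cr^{n-d},\qquad0<r\le1 .
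\end{equation}
A compact Lipschitz boundary $\Gamma$ satisfies this with $d=n-1$. Let $S_K$ be the restriction of $A$ to $\{u\in\dom A:\supp u\cap K=\emptyset\}$. It is densely defined, because $|K|=0$ and $2t^{-2}w(t)\to v$ in \eqref{w} as $t\to0$. By Lemma \ref{speed}(ii), every $A_{W,B}$ extends $S_\Gamma$. Let $P_z$ be the orthogonal projection onto the defect space
\[
\Nn_z:=\ran(-S_K+\bar z)^\perp .
\]
The next lemma takes the place of elliptic regularity and of Sobolev embeddings on $\Gamma$.

\begin{lemma}\label{defect}
Let $L=-A+\lambda$ or, when $K=\Gamma$, let $L=-A_{W,B}+\lambda$. Then $L^{-s/2}P_\lambda\in\Sp_{d/s,\infty}$ for every $s>0$. Moreover, the inclusion $\iota$ of $\Nn_\lambda\cap\dom L^{1/2}$, normed by $\|L^{1/2}u\|$, into $L^2(\R^n)$ belongs to $\Sp_{d,\infty}$.
\end{lemma}
\begin{proof}
Let $u\in\Nn_\lambda$, and let $v$ have compact support disjoint from $K^{c_*h}$. The function $w(h)$ of \eqref{w} lies in $\dom S_K$. Hence $0=\langle u,Lw(h)\rangle=\langle(1-\cos(h\sqrt L))u,v\rangle$, that is,
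\[
\supp\,(1-\cos(h\sqrt L))u\subseteq K^{c_*h}.
\]
Take $h=2^{-j}$, $j\ge0$, and $\Pi_j=1_{[1,2)}(h\sqrt L)$, so that $\sum_j\Pi_j=1$. Fix $p$ and $m$ as in Lemma \ref{local}. Since $1-\cos s\ge1-\cos1$ on $[1,2]$, there are uniformly bounded operators $Y_j$ with
\[
\Pi_ju=Y_j(1+h^2L)^{-m}1_{K^{c_*h}}(1-\cos(h\sqrt L))u,\qquad u\in\Nn_\lambda .
\]
We have $\|(1-\cos(h\sqrt L))u\|\le\min\{2\|u\|,h\|L^{1/2}u\|\}$. Thus Lemma \ref{local} and \eqref{mink} give
\[
\|\Pi_jP_\lambda\|_p^p+\|2^j\Pi_j\iota\|_p^p\le C_p2^{jd}.
\]
Both operators are contractions and $\|L^{-s/2}\Pi_j\|\le2^{-js}$, so Lemma \ref{sum} applies.
\end{proof}

\begin{theorem}\label{powers}
Let $\tilde A$ be any self-adjoint extension of $S_K$, and let $z\in\rho(A)\cap\rho(\tilde A)$ and $s>0$. If $(-\tilde A+z)^{-1}-(-A+z)^{-1}\in\Sp_{d/s,\infty}$, then for every integer $k\ge1$
\[
(-\tilde A+z)^{-k}-(-A+z)^{-k}\in\Sp_{\frac d{s+(k-1)\min\{s,2\}},\infty}.
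\]
\end{theorem}
\begin{proof}
Write $R_z=(-A+z)^{-1}$ and $D=(-\tilde A+z)^{-1}-R_z$. The operator $D$ vanishes on $\ran(-S_K+z)$, and $D^*$ vanishes on $\ran(-S_K+\bar z)$. So $D=P_zDP_{\bar z}$.

The bounded invertible operator $U=(-A+z)R_\lambda$ maps $\Nn_z$ into $\Nn_\lambda$, since $\langle Uu,(-S_K+\lambda)w\rangle=\langle u,(-S_K+\bar z)w\rangle$. For $m\ge1$, Lemma \ref{defect} then gives
\[
R_z^mP_z=U^{-m-1}R_\lambda^mP_\lambda UP_z\in\Sp_{d/(2m),\infty}.
\]
The same holds for $P_{\bar z}R_z^m=(R_{\bar z}^mP_{\bar z})^*$.

The rest is algebra of the kind used in \cite{M,BLL}. The difference $(R_z+D)^k-R_z^k$ is a sum of terms
\[
(R_z^{m_0}P_z)D(R_z^{m_1}P_z)D\cdots D(P_{\bar z}R_z^{m_l}),\qquad1\le l\le k,\quad m_0+\dots+m_l=k-l,
\]
with $l$ factors $D$. Such a term lies in $\Sp_{d/(ls+2(k-l)),\infty}$, and $ls+2(k-l)\ge s+(k-1)\min\{s,2\}$.
\end{proof}

\begin{theorem}\label{energy}
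Let $\mathcal E=H^1(\R^n)$ or, when $K=\Gamma$ and $d=n-1$, let $\mathcal E=\V$. If $\tilde A$ is a self-adjoint extension of $S_K$ with $\dom|\tilde A|^{1/2}\subseteq\mathcal E$, then for all $z\in\rho(A)\cap\rho(\tilde A)$ and all integers $k\ge1$
\[
(-\tilde A+z)^{-k}-(-A+z)^{-k}\in\Sp_{\frac d{2k},\infty}.
\]
\end{theorem}
\begin{proof}
We keep the notation of the previous proof. Let $I:\mathcal E\to L^2(\R^n)$ be the inclusion and $\iota_z$ its restriction to the closed subspace $\Nn_z\cap\mathcal E$. By Lemma \ref{defect}, with $W=\CC^2$ in the second case, $\iota_\lambda\in\Sp_{d,\infty}$. Since $U=1+(z-\lambda)R_\lambda$ is bounded in $\mathcal E$, also $\iota_z=U^{-1}\iota_\lambda U\in\Sp_{d,\infty}$.

By the closed graph theorem, $(1+|\tilde A|)^{-1/2}$ and $(1+|A|)^{-1/2}$ are bounded from $L^2(\R^n)$ to $\mathcal E$. Hence $D=IYI^*$ with $Y$ bounded in $\mathcal E$. Now $\ran I^*$ is dense and $D=P_zDP_{\bar z}$, so $\ran Y\subseteq\Nn_z$ and $\ran Y^*\subseteq\Nn_{\bar z}$. Therefore $D=\iota_zY'\iota_{\bar z}^*$ with $Y'$ bounded, and Theorem \ref{powers} applies with $s=2$.
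\end{proof}

Theorem \ref{energy} covers, for example, the Dirichlet condition on a fractal screen satisfying \eqref{mink}.

\begin{corollary}\label{wave}
Under the hypotheses of Theorem \ref{powers} or of Theorem \ref{energy}, the wave operators $W_\pm(\tilde A,A)$ and $W_\pm(A,\tilde A)$ exist and are complete.
\end{corollary}
\begin{proof}
The ideal to which the resolvent difference belongs does not depend on $z$, and by Weyl's theorem we may take $z$ real. For large odd $k$ the $k$-th powers of the two resolvents differ by a trace class operator. These powers are injective, and $t\mapsto z-t^{-1/k}$ is smooth with positive derivative on each open half-line. The Kato--Rosenblum theorem and the invariance principle \cite[Chapter X, \S4]{K} give the claim.
\end{proof}

\begin{remark}
The operators $A_{\Pi,\Theta}$ of \cite{MPS}, defined there for $\Gamma$ of class $C^{1,1}$, are extensions of $S_\Gamma$. For $k=1$, the proofs of Theorems 4.11 and 4.12 of that paper use only the Kre\u\i n formula and the embeddings between the spaces $\dom(1-\Delta_\Gamma)^{r/2}$. They give the hypothesis of Theorem \ref{powers} with the numbers called there $s$ and $2s_*$. The smoothness of $\Gamma$ enters for $k\ge2$, and Theorem \ref{powers} returns the same exponents without it. It also covers the range $0<s<2$, which is excluded there.
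\end{remark}

\section{Weyl asymptotics for boundary conditions on Lipschitz hypersurfaces.}

Let $(W_1,B_1)$ and $(W_2,B_2)$ be local boundary conditions, $A_i=A_{W_i,B_i}$ and $L_i=-A_i+\lambda$. We treat two cases together:
\[
\kappa=0\ \text{ with arbitrary }W_1,W_2;\qquad\qquad\kappa=1\ \text{ with }W_1=W_2 .
\]
We fix a real $k>0$ and put $\theta=2k+\kappa$. Choose $F_0\in\PW$ with $\int_0^\infty r^{2k-1}F_0(r)\,dr=1$, for instance a multiple of a square. Then $F_*(s):=\int_1^2r^{2k-1}F_0(rs)\,dr$ belongs to $\PW$, and
\begin{equation}\label{dyadic}
f_M(s):=\sum_{|j|\le M}2^{2kj}F_*(2^js)\longrightarrow f_\infty(s):=s^{-2k}\qquad(M\to\infty),
\end{equation}
uniformly on $[s_0,\infty)$ for each $s_0>0$. For $h>0$ we set
\[
T_h(F):=h^{-\kappa}\big(F(h\sqrt{L_2})-F(h\sqrt{L_1})\big).
\]
In particular $T_h(f_\infty)=h^{-\theta}(L_2^{-k}-L_1^{-k})$.

\subsection{Estimates at a single scale.}

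\begin{lemma}\label{scale}
Let $\Gamma$ be compact or a graph, $F\in\PW$ and $0<p\le1$. For all $h>0$ and all compact $X$,
\begin{equation}\label{sc1}
\|T_h(F)\|\le C,\qquad T_h(F)=T_h(F)1_{\Gamma^{\varrho h}},\qquad\|T_h(F)1_X\|_p^p\le Ch^{-n}|X^{Ch}| .
\end{equation}
If $\Gamma$ is compact, then $\|T_h(F)\|_p^p\le Ch^{1-n}$ for all $h>0$.
\end{lemma}
\begin{proof}
Let $r_i=(1+h^2L_i)^{-1}$. We claim that $\|r_2-r_1\|\le Ch^\kappa$. This is trivial for $\kappa=0$. For $\kappa=1$ we have $r_2-r_1=-h^2(\gamma r_2)^*(B_2-B_1)\gamma r_1$, and $\|\gamma r_i\|^2\le C/h$ by \eqref{trace} and \eqref{coer}. The first bound in \eqref{sc1} now follows from \eqref{duh}. The second relation follows from Lemma \ref{speed}(ii) with $\mathcal U=\R^n\setminus\Gamma$.

Put $F_1=(1+s^2)^mF$ and $F_2=(1+s^2)^{2m}F$. Then
\begin{equation}\label{split}
T_h(F)=r_2^m\,T_h(F_1)+h^{-\kappa}(r_2^m-r_1^m)\,F_2(h\sqrt{L_1})\,r_1^m .
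\end{equation}
Since $T_h(F)1_X=1_{X^{\varrho h}}T_h(F)1_X$, the third bound follows from Lemma \ref{local} applied to $1_{X^{\varrho h}}r_2^m$ and to $r_1^m1_X$.

For compact $\Gamma$ and $h\le1$, take $X=\Gamma^{\varrho h}$. For $h\ge1$, Lemma \ref{local} gives $\|r_i^m1_{\Gamma^{\varrho h}}\|_p\le C$, while $\|F_1(h\sqrt{L_i})\|$ decays faster than any power of $h$ because $L_i\ge1$.
\end{proof}

\subsection{The model operators.}
From now on $\Gamma$ is compact and $\nu$ is the unit normal pointing into $\Omega_+$. For the asymptotics we need two hypotheses.
\begin{itemize}
\item[(H1)] $W_1$ and $W_2$ are locally constant on a relatively open set $\Gamma_\circ\subseteq\Gamma$ with $\sigma(\Gamma\setminus\Gamma_\circ)=0$.
\item[(H2)] For $\sigma$-a.e. $x\in\Gamma$ there are matrices $a_\pm(x)$ such that
\[
\lim_{r\to0}r^{-n}\int_{\mathbb B(x,r)\cap\Omega_\pm}|a(y)-a_\pm(x)|\,dy=0 .
\]
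\end{itemize}
Hypothesis (H2) holds if, near $\Gamma$, each $a|\Omega_\pm$ is continuous up to the boundary or has bounded variation (see \cite[Section 5.3]{EG}).

For a.e. $x$, for $0\ne\xi\in T_x\Gamma=\nu(x)^\perp$ and for $\epsilon\ge0$, let $\ell_i^\epsilon=\ell_i^\epsilon(x,\xi)$ be the self-adjoint operator in $L^2(\R)$ with quadratic form
\begin{equation}\label{model}
\sum_\pm\int_{\R_\pm}a_\pm(x)\,\overline{(i\xi w+\nu w')}\cdot(i\xi w+\nu w')\,dt+\epsilon\langle\gamma w,B_i(x)\gamma w\rangle_{\CC^2}.
\end{equation}
The form domain consists of the $w\in H^1(\R\setminus\{0\})$ with $\gamma w:=(w(0+),w(0-))\in W_i(x)$. For small $\epsilon$ the form is at least $\frac{c_\circ}2(\|w'\|^2+|\xi|^2\|w\|^2)$. We define
\begin{equation}\label{symbol}
\ft(f)=\ft(f;x,\xi):=\lim_{\epsilon\downarrow0}\epsilon^{-\kappa}\big(f(\sqrt{\ell_2^\epsilon})-f(\sqrt{\ell_1^\epsilon})\big),\qquad\fd_k(x,\xi):=\ft(f_\infty;x,\xi).
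\end{equation}
For $\kappa=0$ this means $\fd_k=(\ell_2^0)^{-k}-(\ell_1^0)^{-k}$, which does not depend on $B_1,B_2$.

\begin{lemma}\label{fibre}
For $f\in\PW$ and for $f=f_\infty$ the limit \eqref{symbol} exists in norm and is compact. Moreover $\|\ft(f_M)-\fd_k\|\to0$ as $M\to\infty$, and for $r>0$ the operator $\fd_k(x,r\xi)$ is unitarily equivalent to $r^{-\theta}\fd_k(x,\xi)$.
\end{lemma}
\begin{proof}
The operators $r_i^\epsilon=(1+\ell_i^\epsilon)^{-1}$ are norm continuous in $\epsilon$. The quotient $\epsilon^{-\kappa}(r_2^\epsilon-r_1^\epsilon)$ converges to the finite rank operator
\[
Y=r_2^0-r_1^0\quad(\kappa=0),\qquad Y=-(\gamma r_2^0)^*(B_2(x)-B_1(x))\gamma r_1^0\quad(\kappa=1).
\]
So for $F\in\PW$ the limit exists, is compact, and equals
\begin{equation}\label{tF}
\ft(F)=I_F(r_2^0,Y,r_1^0).
\end{equation}
Next fix $(x,\xi)$. For every $l$ and uniformly in small $\epsilon$,
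\[
\epsilon^{-\kappa}\big\|F_*(\delta\sqrt{\ell_2^\epsilon})-F_*(\delta\sqrt{\ell_1^\epsilon})\big\|\le C_l(1+\delta)^{-l},\qquad\delta>0 .
\]
For $\delta\le1$ this is proved like the first bound in \eqref{sc1}. For $\delta\ge1$, apply \eqref{duh} to $\psi(s)F_*(\delta s)$. Here $\psi$ is a fixed smooth even function which vanishes near $0$ and equals $1$ on a half-line containing the spectra of the $\sqrt{\ell_i^\epsilon}$. All Schwartz seminorms of this product are $O(\delta^{-l})$. Thus the series obtained from \eqref{dyadic} converges uniformly in $\epsilon$, which proves the statements on $f_\infty$ and $f_M$. Finally, a dilation of $t$ transforms $\ell_i^\epsilon(x,r\xi)$ into $r^2\ell_i^{\epsilon/r}(x,\xi)$.
\end{proof}

By \eqref{tF}, for $F\in\PW$ the operator $\ft(F)$ is bounded uniformly in $(x,\xi)$. For fixed $W_1,W_2$ it depends continuously on $a_\pm,\nu,\xi,B_1,B_2$, so it is measurable in $(x,\xi)$. We write $d\mu=(2\pi)^{1-n}d\xi\,d\sigma(x)$.

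\subsection{The limit at a single scale.}

\begin{lemma}\label{limit}
Assume {\rm(H1)} and {\rm(H2)}, and let $F\in\PW$. For every integer $l\ge2$,
\begin{equation}\label{moments}
\lim_{h\to0}h^{n-1}\Tr T_h(F)^l=\int\Tr\ft(F)^l\,d\mu .
\end{equation}
For $0<t'<t<t''$,
\begin{equation}\label{count}
\begin{split}
\int N_\pm(t'',\ft(F))\,d\mu&\le\liminf_{h\to0}h^{n-1}N_\pm(t,T_h(F))\\
&\le\limsup_{h\to0}h^{n-1}N_\pm(t,T_h(F))\le\int N_\pm(t',\ft(F))\,d\mu .
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
Write $T_h=T_h(F)$, and introduce the real measures and the density
\[
\mathsf m_h(X)=h^{n-1}\Tr(T_h^l1_X),\qquad\omega(x)=(2\pi)^{1-n}\int_{T_x\Gamma}\Tr\ft(F;x,\xi)^l\,d\xi .
\]
Each point of $\Gamma_\circ$ has a neighbourhood $\mathcal U$ in which $W_1,W_2$ are constant and, after a rigid motion, $\Omega_\pm=\{\pm(x_n-\phi(x'))>0\}$. Here $\phi$ defines one of the graphs fixed in Section 3. In Steps 1--4 we prove that
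\begin{equation}\label{chart}
\int\chi\,d\mathsf m_h\to\int_\Gamma\chi\,\omega\,d\sigma,\qquad\chi\in C_c(\mathcal U).
\end{equation}
For this purpose we replace $\Gamma$ by the whole graph, extend $W_i$ as constants and replace $B_i$ by $1_{\mathcal U}B_i$. By Lemma \ref{speed}, this does not change $T_h^l\chi$ for small $h$.

\emph{Step 1: blow-up.} The map $\Psi(y)=(y',y_n+\phi(y'))$ is bi-Lipschitz and preserves volume. It transforms $\Omega_\pm$ into $\R^n_\pm$, and the coefficients $a$ and $B_i$ into
\[
\hat a=\Xi^T(a\circ\Psi)\,\Xi,\qquad\hat B_i=J\,B_i\circ\Psi,\qquad\text{where }\ \Xi:=(D\Psi)^{-T},\quad J:=(1+|\nabla\phi|^2)^{1/2}.
\]
Note that $\Xi$ and $J$ depend only on $y'$. Let $x=\Psi(x',0)\in\mathcal U$ be a point where (H2) holds and such that $x'$ is a Lebesgue point of $\nabla\phi$, $\hat B_1$ and $\hat B_2$. Almost every point of $\Gamma\cap\mathcal U$ is of this kind.

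Put $\Psi_h(y)=\Psi((x',0)+hy)$, and conjugate by the unitary map $u\mapsto h^{n/2}u\circ\Psi_h$. The form of $1+h^2L_i$ becomes
\begin{equation}\label{blown}
\int_{y_n\ne0}\big(\hat a_h\nabla\bar u\cdot\nabla v+(1+h^2(V\circ\Psi_h+\lambda))\bar uv\big)\,dy+h\int_{\R^{n-1}}\langle\gamma u,\hat B_{i,h}\gamma v\rangle\,dy',
\end{equation}
where $\hat a_h(y)=\hat a((x',0)+hy)$ and $\hat B_{i,h}(y')=\hat B_i(x'+hy')$. Its domain
\[
\hat\V_i=\{u\in\hat\V:\gamma u\in W_i\},\qquad\hat\V:=H^1(\R^n_+)\oplus H^1(\R^n_-),
\]
does not depend on $h$. By the choice of $x$, as $h\to0$ we have $\hat a_h\to\Xi(x')^Ta_\pm(x)\Xi(x')$ on $\R^n_\pm$ and $\hat B_{i,h}\to J(x')B_i(x)$, boundedly and locally in measure.

Let $Q_{i,h}:\hat\V_i\to\hat\V_i'$ be the operator given by \eqref{blown}. By dominated convergence it tends strongly to the operator $Q_{i,0}$ of the limit form, which has no boundary term. By \eqref{coer} the inverses are uniformly bounded. They converge strongly, since $Q_{i,h}^{-1}-Q_{i,0}^{-1}=Q_{i,h}^{-1}(Q_{i,0}-Q_{i,h})Q_{i,0}^{-1}$. Let $r_{i,h}$ be the restriction of $Q_{i,h}^{-1}$ to $L^2$, and let $Y_h=h^{-\kappa}(r_{2,h}-r_{1,h})$. For $\kappa=1$,
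\[
Y_h=-Q_{2,h}^{-1}\gamma^*(\hat B_{2,h}-\hat B_{1,h})\gamma\,r_{1,h}.
\]
So in both cases $Y_h$ is uniformly bounded from $L^2$ to $\hat\V$ and has a strong limit $Y_0$. By \eqref{duh}, the transform $\T_h$ of $T_h$ converges strongly to $\T_0=I_F(r_{2,0},Y_0,r_{1,0})$.

\emph{Step 2: convergence of local traces.} Let $\varrho'=(1+\|\nabla\phi\|_\infty)\varrho$ and $Z=[0,1]^{n-1}\times[-\varrho',\varrho']$. By \eqref{sc1}, $\T_h=\T_h1_{\{|y_n|\le\varrho'\}}$. By \eqref{split} with $m=1$, the $\T_h$ are uniformly bounded from $L^2$ to $\hat\V$. Both properties pass to $\T_0$.

If $\|u_h\|\le1$, then $(\T_h-\T_0)u_h$ is bounded in $\hat\V$. It tends weakly to zero in $L^2$, because the $\T_h-\T_0$ are self-adjoint and tend strongly to zero. By Rellich's theorem it tends to zero in $L^2(Z)$. Hence
\[
\|(\T_h-\T_0)1_Z\|=\|1_Z(\T_h-\T_0)\|\to0 .
\]
The set $\Psi_h(Z)$ has diameter $O(h)$, so \eqref{sc1} gives $\|\T_h1_Z\|_{1/2}\le C$, uniformly in $h$ and $x'$. The bound passes to the limit. Since $\|\cdot\|_1^2\le\|\cdot\|\,\|\cdot\|_{1/2}$, we get $\T_h1_Z\to\T_01_Z$ in trace norm. Together with the strong convergence of $\T_h^{l-1}$, this yields
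\begin{equation}\label{loctr}
h^{1-n}\mathsf m_h(\Psi_h(Z))=\Tr(\T_h^l1_Z)\to\Tr(\T_0^l1_Z),\qquad h^{1-n}|\mathsf m_h|(\Psi_h(Z))\le C .
\end{equation}

\emph{Step 3: the limit trace.} The Fourier transform in $y'$, with dual variable $\zeta$, decomposes $r_{i,0}$, $Y_0$ and $\T_0$ into operators in $L^2(\R)$. In the fibre, $\Xi\nabla u$ becomes $i(\zeta,0)u+J\nu\,\partial_nu$, where $\nu=(-\nabla\phi,1)/J$. Write $(\zeta,0)=\xi+\zeta_\nu\nu$ with $\xi\perp\nu$, and make the unitary substitution
\[
u(y_n)=J^{-1/2}e^{-i\zeta_\nu t}w(t),\qquad t=y_n/J .
\]
It turns $\Xi\nabla u$ into $J^{-1/2}e^{-i\zeta_\nu t}(i\xi w+\nu w')$, and $J\langle\gamma u,B_i\gamma u\rangle$ into $\langle\gamma w,B_i\gamma w\rangle$. By \eqref{tF}, the fibre $\T_0(\zeta)$ is therefore unitarily equivalent to $\ft(F;x,\xi)$. The projection $\zeta\mapsto\xi$ has Jacobian $|\nu_n|=1/J$.

For a bounded decomposable operator $\mathcal Y$, Parseval's identity in a product basis gives
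\[
\|\mathcal Y1_{[0,1]^{n-1}\times\R}\|_2^2=(2\pi)^{1-n}\int\|\mathcal Y(\zeta)\|_2^2\,d\zeta .
\]
We polarize this with $\T_0$ and $\T_0^{l-1}$, for which the left side is finite by Step 2. It follows that the integral defining $\omega(x)$ converges absolutely and that $\Tr(\T_0^l1_Z)=J(x')\,\omega(x)$.

\emph{Step 4: averaging.} Write $Z_{h,x'}$ for $\Psi_h(Z)$. On $\Gamma^{\varrho h}$, which carries $\mathsf m_h$, we have $h^{1-n}\int1_{Z_{h,x'}}\,dx'=1$. Therefore
\[
\int\chi\,d\mathsf m_h=\int_{\R^{n-1}}\Big(h^{1-n}\int_{Z_{h,x'}}\chi\,d\mathsf m_h\Big)dx' .
\]
By \eqref{loctr}, Step 3 and the continuity of $\chi$, the bracket is bounded and tends to $\chi(x)J(x')\omega(x)$ for a.e. $x'$. It vanishes outside a fixed compact set. Since $J\,dx'=d\sigma$, dominated convergence gives \eqref{chart}.

\emph{Step 5: the exceptional set.} We return to the compact $\Gamma$. By Lemma \ref{scale}, the total variations of the $\mathsf m_h$ are bounded, and for $h\le r\le1$
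\[
|\mathsf m_h|(\mathbb B(x,r))\le Ch^{-1}|\Gamma^{Ch}\cap\mathbb B(x,Cr)|\le Cr^{n-1}.
\]
Let $\mathsf m$ be a weak limit point of $\mathsf m_h$ as $h\to0$. It is supported in $\Gamma$ and satisfies $|\mathsf m|(\mathbb B(x,r))\le Cr^{n-1}$ for all $r\le1$. Hence $|\mathsf m|\le C\sigma$, and $\mathsf m$ does not charge $\Gamma\setminus\Gamma_\circ$. By \eqref{chart}, $\mathsf m=\omega\sigma$. So $\omega$ is bounded and \eqref{moments} holds.

\emph{Step 6: counting functions.} For a self-adjoint Hilbert--Schmidt operator $T$ with eigenvalues $\tau_j$, let $\mathsf n[T]=\sum_j\tau_j^2\delta_{\tau_j}$. The finite measures $h^{n-1}\mathsf n[T_h]$ and $\int\mathsf n[\ft(F)]\,d\mu$ are supported in a fixed bounded interval. By \eqref{moments} all moments of the former converge to those of the latter, so the measures converge weakly. Now test against $\tau^{-2}g(\pm\tau)$, with $g$ continuous and lying between $1_{(t'',\infty)}$ and $1_{(t,\infty)}$, or between $1_{(t,\infty)}$ and $1_{(t',\infty)}$. This gives \eqref{count}.
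\end{proof}

\subsection{The main theorem.}

\begin{theorem}\label{main}
Let $\Gamma$ be the boundary of a bounded Lipschitz open set, let $a$ satisfy \eqref{ell}, and let $V\in L^\infty(\R^n)$ be real. Let $A_1,A_2$ be given by local boundary conditions $(W_1,B_1)$ and $(W_2,B_2)$. Take $\kappa=0$, or $\kappa=1$ if $W_1=W_2$. For real $k>0$ and $\lambda\ge\lambda_\circ$ put
\[
D=(-A_2+\lambda)^{-k}-(-A_1+\lambda)^{-k}.
\]

{\rm(i)} $D\in\Sp_{\frac{n-1}{2k+\kappa},\infty}$.

{\rm(ii)} If {\rm(H1)} and {\rm(H2)} hold, then
\begin{equation}\label{weyl}
\lim_{t\downarrow0}t^{\frac{n-1}{2k+\kappa}}N_\pm(t,D)=C_\pm:=\frac1{(2\pi)^{n-1}}\int_\Gamma\int_{T_x\Gamma}N_\pm(1,\fd_k(x,\xi))\,d\xi\,d\sigma(x)<\infty .
\end{equation}
Consequently
\begin{equation}\label{weyls}
\lim_{j\to\infty}j^{\frac{2k+\kappa}{n-1}}s_j(D)=(C_++C_-)^{\frac{2k+\kappa}{n-1}}.
\end{equation}

{\rm(iii)} If $k$ is an integer, $\lambda$ may be replaced by any $z\in\rho(A_1)\cap\rho(A_2)$ in {\rm(i)} and \eqref{weyls}, and by any real such $z$ in \eqref{weyl}.
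\end{theorem}
\begin{proof}
(i) For $M<M'\le\infty$, \eqref{dyadic} gives
\[
T_h(f_{M'})-T_h(f_M)=\sum_{M<|j|\le M'}2^{\theta j}\,T_{2^jh}(F_*).
\]
Fix $p<\min\{1,(n-1)/\theta\}$. By Lemma \ref{scale}, the part of the sum with $j<-M$ has norm at most $C2^{-\theta M}$. The part with $j>M$ satisfies $\|\cdot\|_p^p\le Ch^{1-n}2^{-M(n-1-\theta p)}$. So, given $\eta>0$, for all large $M$ we have
\begin{equation}\label{tail}
h^{n-1}N\big(\eta,T_h(f_{M'})-T_h(f_M)\big)\le o_M:=C\eta^{-p}2^{-M(n-1-\theta p)},
\end{equation}
uniformly in $h>0$ and $M<M'\le\infty$. Take $\eta=1$, $M'=\infty$ and one such $M$. Then
\[
h^{n-1}N(2h^\theta,D)=h^{n-1}N(2,T_h(f_\infty))\le o_M+h^{n-1}\|T_h(f_M)\|_1\le C .
\]

(ii) We use an approximation argument of Birman--Solomyak type. Fix $0<\eta<1/4$ and let $M$ be large. Apply \eqref{count} to $f_{M'}-f_M\in\PW$, with $M'$ finite. Together with \eqref{tail} it gives $\int N(2\eta,\ft(f_{M'})-\ft(f_M))\,d\mu\le o_M$. The function $N(2\eta,\cdot)$ is lower semicontinuous in norm. Letting $M'\to\infty$, Lemma \ref{fibre} and Fatou's lemma give
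\begin{equation}\label{tail2}
\int N(2\eta,\fd_k-\ft(f_M))\,d\mu\le o_M .
\end{equation}
Ky Fan's inequality, \eqref{tail}, \eqref{count} and \eqref{tail2} now yield
\begin{align*}
\limsup_{h\to0}h^{n-1}N_\pm(h^\theta,D)&\le o_M+\limsup_{h\to0}h^{n-1}N_\pm(1-\eta,T_h(f_M))\\
&\le o_M+\int N_\pm(1-2\eta,\ft(f_M))\,d\mu\le2o_M+\int N_\pm(1-4\eta,\fd_k)\,d\mu .
\end{align*}
In the other direction,
\begin{align*}
\int N_\pm(1+4\eta,\fd_k)\,d\mu&\le o_M+\int N_\pm(1+2\eta,\ft(f_M))\,d\mu\\
&\le o_M+\liminf_{h\to0}h^{n-1}N_\pm(1+\eta,T_h(f_M))\le2o_M+\liminf_{h\to0}h^{n-1}N_\pm(h^\theta,D).
\end{align*}
By the homogeneity in Lemma \ref{fibre}, $\int N_\pm(t,\fd_k)\,d\mu=t^{-(n-1)/\theta}C_\pm$. The second chain and (i) show that $C_\pm<\infty$. Letting $M\to\infty$ and then $\eta\to0$ proves \eqref{weyl}, and \eqref{weyls} follows.

(iii) Let $R_i=(-A_i+z)^{-1}$, $U_i=L_iR_i$ and $D'=L_2^{-1}-L_1^{-1}$. Then $R_2-R_1=U_2D'U_1$. Also $D'=P_\lambda D'P_\lambda$, because both operators extend $S_\Gamma$. Hence
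\[
R_2^k-R_1^k=\sum_{m=0}^{k-1}U_2^{m+1}\,(L_2^{-m}P_\lambda)\,D'\,(P_\lambda L_1^{-(k-1-m)})\,U_1^{k-m}.
\]
Replacing $U_1$ and $U_2$ by $1$ gives $D$. Since $U_i=1+(\lambda-z)U_iL_i^{-1}$, each $U_i^m-1$ is $L_i^{-1}$ times a bounded function of $L_i$. By Lemma \ref{defect}, and by (i) applied to $D'$, we get $R_2^k-R_1^k-D\in\Sp_{(n-1)/(\theta+2),\infty}$. By Ky Fan's inequality such a term affects neither the estimate nor the limits.
\end{proof}

\section{Applications: boundary value problems in $\Omega$.}

From now on $k\ge1$ is an integer, (H2) is assumed, and $\Sigma\subseteq\Gamma$ is a relatively open set whose relative boundary satisfies $\sigma(\partial\Sigma)=0$. The case $\Sigma=\Gamma$ is included. In the examples (H1) holds with $\Gamma_\circ=\Gamma\setminus\partial\Sigma$.

\subsection{Reduction of the model.}
For a constant positive matrix $a$ put $a_\nu=a\nu\cdot\nu$ and $e(\xi)=a\xi\cdot\xi-(a\nu\cdot\xi)^2/a_\nu$. The integrand in \eqref{model} equals $a_\nu|w'+i(a\nu\cdot\xi/a_\nu)w|^2+e(\xi)|w|^2$. Make the unitary substitution $w(t)=r^{1/2}e^{-it\,a\nu\cdot\xi/a_\nu}v(rt)$, with $r=(e(\xi)/a_\nu)^{1/2}$. On a half-line, or on the whole line when $a_+=a_-=a$, the form becomes
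\begin{equation}\label{reduced}
e(\xi)\Big(\int(|v'|^2+|v|^2)\,dt+\epsilon\,(a_\nu e(\xi))^{-1/2}\langle\gamma v,B\gamma v\rangle\Big).
\end{equation}
The quadratic form $e$ on $\nu^\perp$ is a Schur complement and has determinant $\det a/a_\nu$. With $v_{n-1}$ the volume of the unit ball of $\R^{n-1}$, we therefore have
\begin{equation}\label{sigmaa}
d\sigma_a:=\frac{|\{\xi\in\nu^\perp:e(\xi)<1\}|}{(2\pi)^{n-1}}\,d\sigma=\frac{v_{n-1}}{(2\pi)^{n-1}}\Big(\frac{a\nu\cdot\nu}{\det a}\Big)^{1/2}d\sigma .
\end{equation}

Let $g_k(t)=\frac1{2\pi}\int e^{it\tau}(1+\tau^2)^{-k}d\tau$. For $t>0$ this is $e^{-t}$ times a polynomial of degree $k-1$. By reflection, the Neumann and Dirichlet versions of $(1-\partial_t^2)^{-k}$ in $L^2(\R_+)$ differ by the operator
\[
(H_kv)(t)=2\int_0^\infty g_k(t+t')v(t')\,dt',
\]
which has rank $k$. The nonzero eigenvalue of $H_1$ is $1/2$, and those of $H_2$ are $(2\pm\sqrt5)/8$. If $\fd_k$ has the nonzero singular values of $e(\xi)^{-k}H_k$ for $x\in\Sigma$ and vanishes for $x\notin\Sigma$, then
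\begin{equation}\label{const}
C_++C_-=\sigma_a(\Sigma)\,\Tr|H_k|^{\frac{n-1}{2k}}.
\end{equation}

\subsection{Neumann, Robin and mixed problems.}
Let $A^D_\Omega$ be the Dirichlet realization in $L^2(\Omega)$. For real $b\in L^\infty(\Sigma)$, let $-A_\Omega^{b,\Sigma}$ be the operator of the form
\[
\int_\Omega(a\nabla\bar u\cdot\nabla u+V|u|^2)\,dx+\int_\Sigma b|u|^2d\sigma,\qquad u\in H^1(\Omega),\quad u=0\ \text{ on }\Gamma\setminus\Sigma .
\]

\begin{corollary}\label{domain}
Let $\Omega$ be a bounded Lipschitz open set. For $z$ in both resolvent sets,
\[
\lim_{j\to\infty}j^{\frac{2k}{n-1}}s_j\big((-A_\Omega^{b,\Sigma}+z)^{-k}-(-A^D_\Omega+z)^{-k}\big)=\Big(\sigma_{a_-}(\Sigma)\,\Tr|H_k|^{\frac{n-1}{2k}}\Big)^{\frac{2k}{n-1}}.
\]
The same holds in the exterior domain, with $a_+$ in place of $a_-$.
\end{corollary}
\begin{proof}
Take $W_1=\{0\}$ and $B_1=0$. Take $W_2=\{0\}\oplus\CC$ on $\Sigma$, $W_2=\{0\}$ elsewhere, and $B_2=\operatorname{diag}(0,1_\Sigma b)$. The parts acting in $\Omega_+$ cancel, as do the parts of the models acting on $\R_+$. Now use Theorem \ref{main} with $\kappa=0$, together with \eqref{reduced} and \eqref{const}. For the exterior domain exchange the two sides.
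\end{proof}

In particular, for the Neumann and Dirichlet Laplacians of any bounded Lipschitz domain,
\[
s_j\big((1-\Delta_N)^{-1}-(1-\Delta_D)^{-1}\big)\sim2\pi^2\Big(\frac{v_{n-1}\,\sigma(\Gamma)}{(2\pi)^{2(n-1)}\,j}\Big)^{\frac2{n-1}}
=\frac1{8\pi^2}\Big(\frac{v_{n-1}\,\sigma(\Gamma)}{j}\Big)^{\frac2{n-1}}.
\]

\section{Applications: Lipschitz screens.}

Here $A_1=A$ is the free operator and $A_2=\tilde A$ has data $(W_0,0)$ on $\Gamma\setminus\Sigma$. On $\Sigma$ the data are as follows, with $b_\pm$, $\alpha$ and $1/\beta$ real and in $L^\infty(\Sigma)$.
\[
\begin{array}{l|ccccc}
&\text{Dirichlet}&\text{Neumann}&\text{Robin}&\delta&\delta'\\ \hline
W&\{0\}&\CC^2&\CC^2&W_0&\CC^2\\[2pt]
B&0&0&\operatorname{diag}(b_+,-b_-)&\frac\alpha2\operatorname{diag}(1,1)&\frac1\beta\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)
\end{array}
\]
Under the hypotheses of \cite[Sections 5 and 6]{MPS}, Green's formula shows that each operator constructed there is a restriction of the corresponding $\tilde A$. Both are self-adjoint, so they coincide. No multiplier or sign conditions on the parameters are needed here. Theorem \ref{main}(i) and Corollary \ref{wave} apply to all five models, even without (H1) and (H2). To state the constants simply, we assume that $a_+=a_-=:a$ a.e. on $\Sigma$. As in the Introduction, $D_k=(-\tilde A+z)^{-k}-(-A+z)^{-k}$ with $z\in\rho(A)\cap\rho(\tilde A)$.

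\subsection{Dirichlet, Neumann, Robin and $\delta'$ conditions.}

\begin{corollary}\label{screen}
In each of these four cases \eqref{intro} holds with
\[
c_{n,k}=\frac{v_{n-1}}{(2\pi)^{n-1}}\,\Tr|H_k|^{\frac{n-1}{2k}}.
\]
In particular, if $\Sigma\ne\emptyset$, then $D_k$ is trace class if and only if $2k>n-1$.
\end{corollary}
\begin{proof}
Take $\kappa=0$, and split $L^2(\R)$ into even and odd functions in \eqref{reduced}. The free model is Neumann on the even part and Dirichlet on the odd part. For $W=\{0\}$ both parts are Dirichlet, and for $W=\CC^2$ both are Neumann. So for $x\in\Sigma$ the operator $\fd_k$ is unitarily equivalent to $e(\xi)^{-k}(-H_k\oplus0)$ or to $e(\xi)^{-k}(0\oplus H_k)$. Apply Theorem \ref{main} and \eqref{const}.
\end{proof}

\subsection{$\delta$-interactions.}
Let $G_k=\sum_{i=1}^k\langle g_i,\cdot\rangle\,g_{k+1-i}$, an operator of rank $k$ in $L^2(\R)$. The nonzero eigenvalue of $G_1$ is $1/4$. For smooth coefficients, the next result should be compared with \cite{BGLL} and \cite{R24}.

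\begin{corollary}
For the $\delta$-interaction of strength $\alpha$ on $\Sigma$,
\[
\lim_{j\to\infty}j^{\frac{2k+1}{n-1}}s_j(D_k)=\Big(\Tr|G_k|^{\frac{n-1}{2k+1}}\int_\Sigma\Big(\frac{|\alpha|}{\sqrt{a\nu\cdot\nu}}\Big)^{\frac{n-1}{2k+1}}d\sigma_a\Big)^{\frac{2k+1}{n-1}}.
\]
\end{corollary}
\begin{proof}
Take $\kappa=1$. At $\epsilon=0$ the derivative of $(1-\partial_t^2+\epsilon\delta_0)^{-1}$ is $-\langle g_1,\cdot\rangle g_1$, so the derivative of its $k$-th power is $-G_k$. By \eqref{reduced}, $\fd_k$ is unitarily equivalent to $-\alpha\,a_\nu^{-1/2}e(\xi)^{-k-1/2}G_k$. Insert this in \eqref{weyl} and use \eqref{sigmaa}.
\end{proof}

\subsection{The role of the two hypotheses.}

\begin{remark}
Corollary \ref{screen} fails for general open $\Sigma$, even for the Laplacian. Let $\Gamma$ contain the flat cube $Q=(0,1)^{n-1}$. Divide $Q$ into cubes of side $1/m_i$, and let $\Sigma_i$ be the union of the concentric open cubes of side $\epsilon_i/m_i$. Suppose that $\varphi\in H^{1/2}(Q)$ vanishes on $\Sigma_i$. In each cube of the grid, integrate $|\varphi(x)|^2=|\varphi(x)-\varphi(y)|^2$ in $x$ and average over $y\in\Sigma_i$. This gives
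\[
\|\varphi\|^2_{L^2(Q)}\le\frac C{m_i\epsilon_i^{n-1}}\int_Q\int_Q\frac{|\varphi(x)-\varphi(y)|^2}{|x-y|^n}\,dx\,dy .
\]
Choose $\sum_i\epsilon_i^{n-1}<1$ and $m_i\epsilon_i^{n-1}\to\infty$. The Dirichlet conditions on $\Sigma=\bigcup_i\Sigma_i$ and on $Q$ then define the same operator, although $\sigma(\Sigma)<\sigma(Q)$.
\end{remark}

\begin{remark}
Without (H2) the limit need not exist. Near $\Gamma$ let $a$ be the scalar $2+\sin\log\log(1/\dist(x,\Gamma))$, and impose the Dirichlet condition on $\Gamma$. Given $c\in[1,3]$, choose $h_i\to0$ with $2+\sin\log\log(1/h_i)=c$. Along this sequence $a\circ\Psi_{h_i}\to c$ almost everywhere, for every base point. This convergence is the only use made of (H2). So the proofs of Lemma \ref{limit} and Theorem \ref{main}(ii) apply along $(h_i)$, and $h_i^{n-1}N(h_i^{2k},D)$ tends to the constant \eqref{const} of the scalar coefficient $c$. That constant is a positive multiple of $c^{-(n-1)/2}$, so it depends on the sequence.
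\end{remark}

\end{document}
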